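\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Han}{\mathscr{H}}
\newcommand{\Cavg}{\mathscr{C}_\mathrm{avg}}
\newcommand{\Cmax}{\mathscr{C}_\mathrm{max}}
\newcommand{\Csum}{C_\mathrm{sum}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Can Negligible Cooperation Increase Capacity\\ When Encoders Share Messages?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the general multiple access channel of Han, each of $d$ messages is known to
an arbitrary subset of the encoders. This paper shows that a facilitator that
sees everything in the network and broadcasts at rate $\delta$ enlarges the
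average-error capacity region of such a channel by $O(\delta^{1/d})$. The result
holds for arbitrary input alphabets whenever the output densities have an
integrable envelope, and in particular whenever the output is finite or is a
finite-dimensional quantum system. It gives an exponentially strong converse for
every such channel and every assignment of messages to encoders. The proof
replaces wringing, which does not adapt to overlapping message sets, with a
leave-one-out estimate on an array of resampled messages. The bound depends only
on $d$ and the mass of the envelope, and among such bounds the exponent $1/d$ is
optimal. Finally, the envelope cannot be traded for finite capacity: there is a
two-user channel with countable alphabets and finite capacity in which negligible
cooperation increases the average-error sum-capacity.
\end{abstract}

\section{Introduction} \label{sec:intro}

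Shannon's capacity \cite{Shannon} is defined through codes whose error
probability tends to zero. Wolfowitz \cite{Wolfowitz} proved that on a discrete
memoryless channel nothing is gained by tolerating a fixed error probability. In
a network, the definition can be relaxed in a second way: the nodes may be given
a few bits of help with their coordination. If the capacity region is to describe
a physical system, it should not depend on either allowance.

Noorzad, Effros, and Langberg \cite{NEL} study the second allowance for a
two-user multiple access channel (MAC) whose encoders are assisted by a
cooperation facilitator (CF). They show that a CF of arbitrarily small output rate
lifts the maximal-error capacity region to the average-error region. Since the two
can differ \cite{Dueck78}, the maximal-error capacity can be discontinuous in the
cooperation rate. They ask whether the same can happen under average error. For
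two encoders with private messages and finite alphabets, the same authors later
showed that the average-error sum-capacity is continuous at zero cooperation rate
\cite{NLE}.

That proof rests on the wringing technique, which Dueck \cite{Dueck81} and
Ahlswede \cite{Ahlswede82} developed for the strong converse. A small amount of
cooperation makes the codewords slightly dependent. Wringing conditions on a few
of their symbols until the remaining symbols are nearly independent, and
independence is exactly the constraint in the capacity formula.

The situation changes when the encoders share messages. Slepian and Wolf \cite{SW}
and Han \cite{Han79} found the capacity region of the MAC in which each message is
available to an arbitrary subset of the encoders. The simplest case that shows the
difficulty is the \emph{triangle}: three independent messages, and three encoders
that send
\begin{equation} \label{eq:triangle}
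  x_1^n(m_2,m_3),\qquad x_2^n(m_1,m_3),\qquad x_3^n(m_1,m_2).
\end{equation}
Here the inputs are dependent even without cooperation. The joint distributions
that they can have at a given time form a complicated nonconvex set, which is not
described by independence relations among the inputs \cite{Fritz,WSF}. Moreover,
conditioning on a symbol of $x_1^n$ can create dependence between $m_2$ and $m_3$,
so the potential that drives wringing need not decrease. To our knowledge, even
the ordinary strong converse has not been established for the triangle.

Our main result, Theorem \ref{thm:main} in Subsection \ref{subsec:capacity},
settles both the strong converse and the effect of negligible cooperation for
every assignment of messages to encoders. Consider any code for $d$ messages that
uses at most $n\delta$ nats of cooperation and succeeds with probability at least
$e^{-n\delta}$. Its rate vector lies within $O(\delta^{1/d})$ of Han's region, at
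every blocklength $n$. The constant does not depend on the input alphabets, the
number of encoders, or the assignment of messages. It depends on the channel only
through the mass of an envelope of the output densities, which for a finite output
is at most the size of the output alphabet.

Two further theorems mark the limits of this result. With two users, the gain from
cooperation can be of order $\sqrt{\delta}$ \cite{NLE}. Theorem \ref{thm:sharp}
shows that with $d$ users it can be as large as $\delta^{1/d}$, up to a logarithm,
along a family of finite channels with a common bound on the envelope. The
exponent in Theorem \ref{thm:main} is therefore optimal. Theorem
\ref{thm:discontinuity} returns to the model of \cite{NEL}, which allows countably
infinite alphabets. It gives a two-user MAC of finite capacity whose average-error
sum-capacity is discontinuous in the cooperation rate. In that generality, the
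question of \cite{NEL} has a positive answer.

These questions belong to the edge removal problem \cite{HEJ}, which asks how much
capacity is lost when a small link is deleted from a network. Kosut and Kliewer
\cite{KK} prove that for discrete memoryless networks, continuity in the capacity
of such a link is equivalent to the exponentially strong converse. They establish
both for several networks, including the two-user interference channel with strong
interference. Strong converses are also known for the Gaussian MAC with private
messages \cite{FongTan,HanYagi}, for networks with a tight cut-set bound
\cite{FongTanCut}, and for the two-user classical-quantum MAC \cite{AhlswedeCai}.
Second-order converses are known for two users with private messages \cite{Kosut}
and with degraded message sets \cite{ScarlettTan}. None of these results covers a
general channel with the encoders \eqref{eq:triangle}. Han and Yagi \cite{HanYagi}
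recently asked whether their information-spectrum proof for the Gaussian MAC,
which avoids wringing, has a counterpart for discrete channels. Proposition
\ref{prop:spectrum} supplies one.

Our proof draws on several earlier ideas. We resample each message many times,
conditionally on everything else. This is the copy construction of Zhang and Yeung
\cite{ZY}, and its iteration is the entropy proof that a dense hypergraph contains
large boxes \cite{Erdos,Szegedy}. We then treat the empirical distribution of the
resulting array as a system with exactly independent sources, as Navascu\'es and
Wolfe \cite{NW} do to prove that the inflation hierarchy \cite{WSF} converges. The
final comparison is the R\'enyi form of Arimoto's converse \cite{PV}. The new step
joins these pieces: from the array we build an estimate of the output distribution
that does not use the transmitted messages, yet is nearly as good as one that does.

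Section \ref{sec:model} describes the model, Section \ref{sec:results} presents
the results, and Section \ref{sec:proofs} contains the proofs.

\section{Model} \label{sec:model}

Logarithms are natural. We write $[k]=\{1,\dots,k\}$, $w_S=(w_s)_{s\in S}$, and
$S^c=[d]\setminus S$. For a vector $\mathbf R$ and a number $\gamma$, the vector
$(\mathbf R-\gamma)^+$ has entries $\max\{R_s-\gamma,0\}$.

There are $d\geq2$ independent messages, and message $s$ is uniform on $[M_s]$.
Encoder $j\in[J]$ knows the messages in a set $A_j\subseteq[d]$ and has an
arbitrary input alphabet $\mathcal X_j$. Decoder $\ell\in[L]$ knows the messages in
a set $B_\ell\subseteq[d]$ and must recover all the others. Han's MAC is the case
$L=1$, $B_1=\emptyset$. A MAC has \emph{private messages} if, in addition, $J=d$
and $A_j=\{j\}$.

The channel is stationary and memoryless. Given the input $x=(x_1,\dots,x_J)$, the
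output $Y_\ell$ of decoder $\ell$ has density $p_\ell(y|x)$ with respect to a
$\sigma$-finite measure, which we denote by $dy$. We call the channel
\emph{$\Gamma$-bounded} if for each $\ell$ there is a measurable \emph{envelope}
$\phi_\ell$ with
\begin{equation} \label{eq:envelope}
  p_\ell(y|x)\leq\phi_\ell(y)\ \text{ for all }x,y,
  \qquad \int\phi_\ell(y)\,dy\leq\Gamma.
\end{equation}
Necessarily $\Gamma\geq1$. The least mass of an envelope is known as the Shtarkov
sum \cite{Shtarkov}. A channel with finite outputs is $\Gamma$-bounded with
$\Gamma=\max_\ell|\mathcal Y_\ell|$. A Gaussian channel with peak constraints is
$\Gamma$-bounded for some finite $\Gamma$.

A code with blocklength $n$ and \emph{cooperation rate} $\delta$ operates as
follows. Before channel use $t\in[n]$, the CF broadcasts a symbol
$v_t\in\mathcal V_t$, which may depend on all messages and all earlier outputs. It
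broadcasts a last symbol $v_{n+1}$ after the final channel use. The alphabets
satisfy
\begin{equation*}
  \sum_{t=1}^{n+1}\log|\mathcal V_t|\leq n\delta.
\end{equation*}
At time $t$, encoder $j$ sends a function of $(m_{A_j},v_1,\dots,v_t)$. Decoder
$\ell$ forms its estimate from $(y_\ell^n,m_{B_\ell},v_1,\dots,v_{n+1})$. This CF
can imitate the one in \cite{NEL}, with any input capacities and any number of
rounds, when $\delta$ is the sum of the output capacities of the latter. It also
covers conferencing and feedback of total rate $\delta$.

We call a CF \emph{simple} if it sends only $v_1$ and decoders without side
information ignore it. Our converses hold for every CF, and our codes use only a
simple one.

The rate vector $\mathbf R$ of a code has entries $R_s=\frac1n\log M_s$. Let
$\lambda(m)$ be the probability that some decoder errs when the message tuple is
$m$, and let $P_c$ be the average of $1-\lambda(m)$ over all $m$. The regions
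$\Cavg(\delta)$ and $\Cmax(\delta)$ are the closures of the sets of rate vectors
achievable at cooperation rate $\delta$ with $P_c\to1$ and with
$\max_m\lambda(m)\to0$, respectively. We write $\Csum(\delta)$ for the supremum of
$\sum_sR_s$ over $\Cavg(\delta)$.

Finally, we recall Han's region. Random variables $(Q,U,X)$, with
$U=(U_1,\dots,U_d)$, are \emph{admissible} if they take finitely many values,
$U_1,\dots,U_d$ are independent given $Q$, and each $X_j$ is a function of
$(Q,U_{A_j})$. Let $\Han$ be the closure of the set of $\mathbf R\geq\mathbf 0$ for
which some admissible choice satisfies
\begin{equation} \label{eq:Han}
  \sum_{s\in S}R_s\leq I(U_S;Y_\ell|U_{S^c},Q)
  \quad\text{for all }\ell\in[L],\ \emptyset\neq S\subseteq[d]\setminus B_\ell.
\end{equation}
Han \cite{Han79} proved that $\Cavg(0)=\Han$ for one decoder and finite alphabets.
We use only the direct part, $\Han\subseteq\Cavg(0)$. It is the standard random
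coding theorem for the MAC \cite[Ch.~4]{ElGamalKim}, applied to $d$ virtual users
with inputs $U_s$. Every encoder that knows $m_s$ can compute the codeword of
virtual user $s$, and the same random codebooks serve all decoders.

\section{Results} \label{sec:results}

Subsection \ref{subsec:capacity} bounds the gain from cooperation, and Subsection
\ref{subsec:size} shows that the order of the bound is correct. Subsection
\ref{subsec:noEnvelope} considers channels that have no integrable envelope.
Subsection \ref{subsec:extensions} gives two further consequences of the method.

\subsection{Cooperation and Capacity} \label{subsec:capacity}

Our main theorem treats cooperation and a small probability of success together.

\begin{thm}[Stability of Han's region] \label{thm:main}
Consider a $\Gamma$-bounded channel with $d$ messages and arbitrary sets $A_j$ and
$B_\ell$. Suppose a code of any blocklength $n$ has rate vector $\mathbf R$,
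cooperation rate $\delta_1$, and $P_c\geq e^{-n\delta_2}$. If
$\delta=\delta_1+\delta_2\in(0,1]$, then
\begin{equation*}
  \big(\mathbf R-6d\,\Gamma\delta^{1/d}\big)^+\in\Han.
\end{equation*}
\end{thm}

The proof is given in Subsection \ref{subsec:proofMain}, together with that of the
next corollary.

\begin{cor} \label{cor:main}
The following statements hold for every $\Gamma$-bounded channel.

(a) For $0\leq\delta<1$,
\begin{equation*}
  \Han\subseteq\Cavg(\delta)\subseteq\Han+\big[0,6d\,\Gamma\delta^{1/d}\big]^d.
\end{equation*}

(b) Let $\mathbf R\geq\mathbf 0$ lie outside $\Han$, and let $\Delta>0$ be the
least $\gamma$ with $(\mathbf R-\gamma)^+\in\Han$. Every code without cooperation
that has $M_s\geq e^{nR_s}$ for all $s$ satisfies
\begin{equation*}
  P_c\leq\exp\Big(-n\min\Big\{1,\Big(\frac{\Delta}{6d\,\Gamma}\Big)^d\Big\}\Big).
\end{equation*}
\end{cor}

In the terminology of \cite{KK}, these are the weak edge removal property and the
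exponentially strong converse. At a fixed error probability, Theorem
\ref{thm:main} places the rate vector within $O(n^{-1/d})$ of $\Han$. For $d=2$
this recovers the order obtained in \cite{Kosut}.

The idea of the proof is as follows. After the output of the CF is guessed, the
code works only for a small fraction of the message tuples. On those tuples the
messages have a joint distribution $\pi$ that is not a product. We do not try to
make $\pi$ closer to a product. Instead we draw $r$ values of each message in such
a way that \emph{every one} of the $r^d$ combinations has distribution $\pi$. Let
$U_s$ choose one of the $r$ values of message $s$ uniformly at random. The $U_s$
are exactly independent, and each encoder's input is a function of the array and
of the $U_s$ that belong to its messages. With the array as part of $Q$, this is
an admissible choice in \eqref{eq:Han}, whatever the sets $A_j$ are.

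The obstacle is that the array nearly gives away the transmitted messages, since
each is one of $r$ listed values. We therefore delete the transmitted values from
the array. The next lemma shows that what remains says little about them. At the
same time, the deletion changes the empirical output distribution by only
$O(1/r)$. Balancing the two errors, $r^{d-1}\delta$ and $1/r$, gives
$\delta^{1/d}$.

For an array $Z=(Z_{s,i})_{s\in[d],i\in[r]}$ and a cell $a\in[r]^d$, write
$Z(a)=(Z_{1,a_1},\dots,Z_{d,a_d})$.

\begin{lem} \label{lem:array}
Let $\mu=\mu_1\times\dots\times\mu_d$ be a product distribution on a finite set,
let $\pi\ll\mu$, and let $k\geq1$ be an integer. There exist an integer
$r\in(k/2,k]$ and a random array $Z=(Z_{s,i})_{s\in[d],i\in[r]}$ with the
following properties.

(a) For every $a\in[r]^d$, the tuple $Z(a)$ has distribution $\pi$.

(b) The law of $Z$ is unchanged when the entries of any one row
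$(Z_{s,i})_{i\in[r]}$ are permuted.

(c) If $W=Z(r,\dots,r)$ and $T=(Z_{s,i})_{s\in[d],i<r}$, then
\begin{equation*}
  \E\,D(P_{W|T}\|\mu)\leq2k^{d-1}D(\pi\|\mu).
\end{equation*}
\end{lem}

The proof appears in Subsection \ref{subsec:proofArray}.

The reliability benefit found in \cite{NEL} persists for general message sets. The
next proposition, proved in Subsection \ref{subsec:proofReliability}, adapts the
argument of Willems \cite{Willems} on which \cite{NEL} is based.

\begin{prop} \label{prop:reliability}
Every rate vector in $\Han$ is achievable under maximal error with a simple CF that
sends $O(\log n)$ bits. Consequently, for every $\Gamma$-bounded channel,
\begin{equation*}
  \bigcap_{\delta>0}\Cmax(\delta)=\bigcap_{\delta>0}\Cavg(\delta)=\Cavg(0)=\Han.
\end{equation*}
\end{prop}

Thus negligible cooperation makes every point of Han's region achievable under the
stricter error criterion, and it adds no other point.

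\subsection{The Size of the Gain} \label{subsec:size}

For $d=2$, the order $\sqrt\delta$ in Corollary \ref{cor:main} is attained by a
class of finite channels \cite{NLE}. One might expect a square root for every $d$,
and regard $1/d$ as an artifact of the array. The next theorem shows that no bound
in terms of $d$ and $\Gamma$ alone can have a larger exponent.

\begin{thm}[Optimality of the exponent] \label{thm:sharp}
For each $d\geq2$ there is a constant $c_d>0$ with the following property. For
every sufficiently small $\delta>0$, there is a $2$-bounded MAC with $d$ private
messages and finite alphabets for which
\begin{equation*}
  \Csum(\delta)-\Csum(0)\geq c_d\Big(\frac{\delta}{\log(1/\delta)}\Big)^{1/d}.
\end{equation*}
The gain is achieved with a simple CF.
\end{thm}

The channel works only when its inputs lie in a random set $G$. This set is dense
enough for the CF to steer the encoders into it cheaply, but it contains no large
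box. Independent encoders must then either leave $G$ or confine one of their
inputs to a few values. The details are in Subsection \ref{subsec:proofSharp}.

\subsection{Channels without an Envelope} \label{subsec:noEnvelope}

The results of \cite{NEL} allow countably infinite alphabets, provided the
capacity under full cooperation is finite. This is weaker than
\eqref{eq:envelope}, and it does not suffice for continuity.

\begin{thm}[Discontinuity under average error] \label{thm:discontinuity}
There is a MAC with two private messages and countable alphabets for which
$\sup_{p(x_1,x_2)}I(X_1,X_2;Y)<\infty$ and
\begin{equation*}
  \Csum(0)\leq\tfrac32\log2,\qquad
  \Csum(\delta)\geq2\log2\quad\text{for all }\delta>0.
\end{equation*}
The second bound is achieved with a simple CF.
\end{thm}

The proof is given in Subsection \ref{subsec:proofDiscontinuity}. By time sharing
with a code that uses no cooperation, the discontinuity persists in the model of
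\cite{NEL} for any positive capacities of the links into the CF.

\subsection{Information Spectra and Quantum Outputs} \label{subsec:extensions}

The same estimate bounds the upper tail of the information density, uniformly over
the inputs. Fix a decoder and a nonempty set $S\subseteq[d]$, and let $C_S$ be the
supremum of $I(U_S;Y|U_{S^c},Q)$ over admissible choices.

\begin{prop} \label{prop:spectrum}
Let the channel be $\Gamma$-bounded. Let $W_1,\dots,W_d$ be independent random
variables with finitely many values, and let each $X_j^n$ be a function of
$W_{A_j}$. Then for all $n$ and all $\gamma>0$,
\begin{equation*}
  \Pr\Big\{\frac1n\log\frac{p(Y^n|W)}{p(Y^n|W_{S^c})}>C_S+\gamma\Big\}
  \leq\exp\Big(-n\min\Big\{1,\Big(\frac{\gamma}{6d\,\Gamma}\Big)^d\Big\}\Big).
\end{equation*}
\end{prop}

For a discrete memoryless MAC with private messages, take $W_s=X_s^n$. Then $C_S$
is the maximum of $I(X_S;Y|X_{S^c})$ over product distributions, and we obtain a
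spectral-sup bound of the kind requested in \cite{HanYagi}.

In a classical-quantum MAC, the input $x$ produces a density operator $\sigma_x$,
and a single decoder measures the $n$ outputs jointly. The region $\Han$ is defined
by \eqref{eq:Han} with the quantum mutual information. It is achievable by Winter's
theorem \cite{Winter}, applied to the $d$ virtual users.

\begin{prop} \label{prop:quantum}
Theorem \ref{thm:main} and Corollary \ref{cor:main} hold for every
classical-quantum MAC with output dimension $\Gamma$ and arbitrary sets $A_j$, when
the output of the CF is a function of the messages.
\end{prop}

Both propositions are proved in Subsection \ref{subsec:proofExtensions}.

\section{Proofs} \label{sec:proofs}

\subsection{Lemma \ref{lem:array} (The resampled array)} \label{subsec:proofArray}

Start with one tuple of distribution $\pi$, regarded as an array with $d$ rows of
length one. For $s=1,\dots,d$ in turn, perform the following step. Let $B$ be the
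single entry of row $s$, and let $A$ be the collection of all other current
entries. Replace $B$ with $B_1,\dots,B_k$, drawn conditionally independently from
$P_{B|A}$. After $d$ steps we have a $d\times k$ array.

Each pair $(A,B_i)$ has the law of $(A,B)$. By induction, every selection of one
entry from each row has distribution $\pi$.

Suppose the law of $(A,B)$ is invariant under permutations within the rows already
expanded. These permutations act only on $A$, so they preserve both $P_A$ and
$P_{B|A}$. Hence they preserve the new law
$P_A(a)\prod_iP_{B|A}(b_i|a)$, which is also symmetric in $b_1,\dots,b_k$. The
final array is therefore invariant under permutations within each row.

At each stage, compare the array with the reference distribution under which all
entries are independent and those of row $s$ have law $\mu_s$. Before step $s$ the
divergence is
\begin{equation*}
  D(P_A\|\mu_A)+\E\,D(P_{B|A}\|\mu_s),
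\end{equation*}
where $\mu_A$ is the reference law of $A$. The step multiplies the second term by
$k$ and leaves the first unchanged. Both terms are nonnegative, so the divergence
of the final array is at most $k^dD(\pi\|\mu)$.

Let $Z^{(i)}=(Z_{1,i},\dots,Z_{d,i})$ be column $i$. By the chain rule,
\begin{equation*}
  \sum_{i=1}^k\E\,D\big(P_{Z^{(i)}|Z^{(1)},\dots,Z^{(i-1)}}\big\|\mu\big)
  \leq k^dD(\pi\|\mu).
\end{equation*}
All terms are nonnegative, and at least $k/2$ of them have $i>k/2$. Thus for some
$r>k/2$, term $r$ is at most $2k^{d-1}D(\pi\|\mu)$. The first $r$ columns form the
required array. \hfill$\square$

\subsection{Theorem \ref{thm:main} (Stability of Han's region)}
\label{subsec:proofMain}

For $0<\rho\leq1$, the R\'enyi divergence of order $1+\rho$ between probability
densities is
\begin{equation*}
  D_{1+\rho}(p\|q)=\frac1\rho\log\int p^{1+\rho}q^{-\rho}\,dy.
\end{equation*}
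It is additive over products. By H\"older's inequality, every event $E$ with
$p(E)>0$ satisfies
\begin{equation} \label{eq:Holder}
  \log\frac1{q(E)}\leq D_{1+\rho}(p\|q)+\Big(1+\frac1\rho\Big)\log\frac1{p(E)}.
\end{equation}
We first compare the R\'enyi divergence with the relative entropy.

\begin{lem} \label{lem:Renyi}
Let $p_1,\dots,p_N$ be probability densities with a common envelope of mass at most
$\Gamma$, and let $q$ be their average. For $0<\rho\leq1$,
\begin{equation*}
  \frac1N\sum_{b=1}^ND_{1+\rho}(p_b\|q)\leq\frac1N\sum_{b=1}^ND(p_b\|q)+\rho\Gamma.
\end{equation*}
\end{lem}

\begin{proof}
Draw $b$ uniformly from $[N]$, draw $Y$ from $p_b$, and set
$\xi=\log(p_b(Y)/q(Y))$. By Jensen's inequality, the left side is at most
$\frac1\rho\log\E e^{\rho\xi}$. The first term on the right is $\E\xi$. If $\phi$
is the envelope, then
\begin{equation} \label{eq:moments}
  \E e^{\xi}=\int\frac{\frac1N\sum_bp_b^2}{q}\,dy\leq\int\phi\,dy\leq\Gamma,
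  \qquad \E e^{-\xi}\leq1.
\end{equation}
The power series of the exponential gives
$e^{\rho u}\leq1+\rho u+\rho^2(e^{|u|}-1)$ for all real $u$. By
\eqref{eq:moments}, $\E e^{|\xi|}-1\leq\Gamma$. Hence
$\log\E e^{\rho\xi}\leq\rho\,\E\xi+\rho^2\Gamma$.
\end{proof}

The next lemma contains the main estimate. We state it for general tests so that
it also yields Proposition \ref{prop:spectrum}.

\begin{lem} \label{lem:core}
Let the channel be $\Gamma$-bounded, and let $\mu=\mu_1\times\dots\times\mu_d$ be a
product distribution on a finite set. For each $w$ in this set, let
$x^n(w)=(x_t(w))_{t\in[n]}$ be an input sequence in which the symbols of encoder
$j$ depend only on $w_{A_j}$. Let $\beta(w)\in[0,1]$ satisfy
$\E_\mu\beta\geq e^{-n\delta}$, where $0<\delta\leq1$. Then there is an admissible
$(Q,U,X)$ with the following property.

Let $\ell\in[L]$, let $S\subseteq[d]$ be nonempty, and let $R$ be real. Suppose
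there are events $E_w\subseteq\mathcal Y_\ell^n$ such that
\begin{align}
  p_\ell^n(E_w|x^n(w))&\geq\beta(w)&&\text{for all }w, \label{eq:accept}\\
  \sum_{w_S}\mu_S(w_S)\mathbf 1\{y^n\in E_w\}&\leq e^{-nR}
  &&\text{for all }w_{S^c}\text{ and }y^n. \label{eq:packing}
\end{align}
Then $R\leq I(U_S;Y_\ell|U_{S^c},Q)+6d\,\Gamma\delta^{1/d}$.
\end{lem}

\begin{proof}
\emph{Step 1: The admissible variables.} Put
$\pi(w)=\mu(w)\beta(w)/\E_\mu\beta$. Then
\begin{equation} \label{eq:budget}
  D(\pi\|\mu)+\E_\pi\log\frac1\beta=\log\frac1{\E_\mu\beta}\leq n\delta,
\end{equation}
and both terms on the left are nonnegative. Let $k=\lfloor\delta^{-1/d}\rfloor$
and $\rho=1/k$. Take $r$, $Z$, $W$, and $T$ from Lemma \ref{lem:array}.

Let $\tau$ be uniform on $[n]$ and $U$ uniform on $[r]^d$, with $Z$, $\tau$, and
$U$ independent. Define
\begin{equation*}
  Q=(Z,\tau),\qquad X=x_\tau(Z(U)).
\end{equation*}
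The $U_s$ are independent given $Q$, and $X_j$ is a function of $(Q,U_{A_j})$. Thus
$(Q,U,X)$ is admissible. It does not depend on $\ell$ or $S$, which we now fix.

For $t\in[n]$ and $a\in[r]^d$, define the random densities
\begin{equation*}
  p_{t,a}(y)=p_\ell\big(y\big|x_t(Z(a))\big),\qquad
  q_{t,a}=\frac1{r^{|S|}}\sum_{b:\ b_{S^c}=a_{S^c}}p_{t,b}.
\end{equation*}
Given $Q=(Z,t)$ and $U_{S^c}=a_{S^c}$, the output has density $q_{t,a}$. Therefore
\begin{equation*}
  I:=I(U_S;Y_\ell|U_{S^c},Q)=\frac1n\sum_{t=1}^n\E\,D(p_{t,U}\|q_{t,U}).
\end{equation*}
Let $a^*=(r,\dots,r)$, so that $W=Z(a^*)$. By Lemma \ref{lem:array}(b), the law of
the pair $(p_{t,a},q_{t,a})$ does not depend on $a$. Applying Lemma
\ref{lem:Renyi} for each value of $(Z,t,U_{S^c})$ gives
\begin{equation} \label{eq:single}
  \sum_{t=1}^n\E\,D_{1+\rho}(p_{t,a^*}\|q_{t,a^*})
  =\sum_{t=1}^n\E\,D_{1+\rho}(p_{t,U}\|q_{t,U})\leq n(I+\rho\Gamma).
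\end{equation}

\emph{Step 2: Leaving out the transmitted values.} The density $q_{t,a^*}$ depends
on $W_S$, and we now remove this dependence. Let
\begin{equation*}
  \mathcal B=\big\{b\in[r]^d:\ b_s<r\text{ for }s\in S,\ \ b_s=r\text{ for }s\notin S\big\}.
\end{equation*}
These are the cells in the sum defining $q_{t,a^*}$ that use no coordinate of
$W_S$. The other cells make up a fraction
\begin{equation*}
  \eta=1-(1-1/r)^{|S|}\leq d/r\leq2d/k
\end{equation*}
of that sum. Replace each of their densities with the envelope, and normalize:
\begin{equation*}
  \hat q_t=\frac1\kappa\Big(\frac1{r^{|S|}}\sum_{b\in\mathcal B}p_{t,b}
  +\eta\,\phi_\ell\Big),\qquad
  \kappa=1-\eta+\eta\int\phi_\ell\,dy\leq1+\eta\Gamma.
\end{equation*}
Then $\hat q_t$ is a probability density, it is a function of $V=(T,W_{S^c})$, and
$q_{t,a^*}\leq\kappa\hat q_t$ pointwise. The last property gives
\begin{equation*}
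  D_{1+\rho}(p_{t,a^*}\|\hat q_t)\leq D_{1+\rho}(p_{t,a^*}\|q_{t,a^*})+\log\kappa.
\end{equation*}
Write $\hat q^n=\hat q_1\times\dots\times\hat q_n$. By additivity,
\eqref{eq:single}, and $\log\kappa\leq2d\,\Gamma/k$,
\begin{equation} \label{eq:upper}
  \E\,D_{1+\rho}\big(p_\ell^n(\cdot|x^n(W))\,\big\|\,\hat q^n\big)
  \leq n\Big(I+\frac{(2d+1)\Gamma}{k}\Big).
\end{equation}

\emph{Step 3: The test.} Condition on a value of $V$. This fixes both $\hat q^n$
and $W_{S^c}$. Integrating \eqref{eq:packing} against $\hat q^n$ gives
\begin{equation*}
  \sum_{w_S}\mu_S(w_S)\,\hat q^n\big(E_{(w_S,W_{S^c})}\big)\leq e^{-nR}.
\end{equation*}
By Jensen's inequality, $\E_P\log F\leq D(P\|\mu_S)+\log\E_{\mu_S}F$ for every
distribution $P$ and every $F\geq0$. Apply this with $P=P_{W_S|V}$ and average over
$V$ to obtain
\begin{equation} \label{eq:lower}
  nR\leq\E\log\frac1{\hat q^n(E_W)}+\E\,D(P_{W_S|V}\|\mu_S).
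\end{equation}
By the chain rule, the last term is at most $\E\,D(P_{W|T}\|\mu)$. By Lemma
\ref{lem:array}(c), this is at most $2k^{d-1}D(\pi\|\mu)$.

We bound the first term of \eqref{eq:lower} using \eqref{eq:Holder},
\eqref{eq:accept}, and \eqref{eq:upper}. Since $W$ has distribution $\pi$,
\begin{equation*}
  nR\leq n\Big(I+\frac{(2d+1)\Gamma}{k}\Big)
  +(1+k)\,\E_\pi\log\frac1\beta+2k^{d-1}D(\pi\|\mu).
\end{equation*}
Because $d\geq2$, we have $1+k\leq2k^{d-1}$. Hence \eqref{eq:budget} gives
\begin{equation*}
  R\leq I+\frac{(2d+1)\Gamma}{k}+2k^{d-1}\delta.
\end{equation*}
Finally, $\frac12\delta^{-1/d}\leq k\leq\delta^{-1/d}$, so the last two terms sum to
at most $((4d+2)\Gamma+2)\delta^{1/d}\leq6d\,\Gamma\delta^{1/d}$.
\end{proof}

We now prove the theorem. For each possible CF output $v=(v_1,\dots,v_{n+1})$,
consider the code without cooperation in which all nodes act as if they had
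received $v$. The probability that the original code emits $v$ and decodes
correctly is at most the success probability of this new code. There are at most
$e^{n\delta_1}$ sequences $v$, so one of the new codes succeeds with probability at
least $e^{-n\delta}$. Fix that code.

Apply Lemma \ref{lem:core} with $\mu$ uniform on the message tuples and with
$\beta(m)$ the probability that all decoders are correct given $m$. Fix $\ell$ and a
nonempty $S\subseteq[d]\setminus B_\ell$. Let $E_m$ be the set of outputs on which
decoder $\ell$, holding $m_{B_\ell}$, decodes $m$ correctly. Then
\eqref{eq:accept} holds. Since $B_\ell\subseteq S^c$, the sets $E_m$ are disjoint
as $m_S$ varies with $m_{S^c}$ fixed. Thus \eqref{eq:packing} holds with
$R=\sum_{s\in S}R_s$. With $\gamma=6d\,\Gamma\delta^{1/d}$, a single admissible
choice therefore satisfies
\begin{equation*}
  \sum_{s\in S}R_s\leq I(U_S;Y_\ell|U_{S^c},Q)+\gamma
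\end{equation*}
for all such $\ell$ and $S$.

Given $S$, let $S'=\{s\in S:R_s>\gamma\}$. If $S'$ is nonempty, then
\begin{equation*}
  \sum_{s\in S}(R_s-\gamma)^+\leq\sum_{s\in S'}R_s-\gamma
  \leq I(U_{S'};Y_\ell|U_{S'^c},Q)\leq I(U_S;Y_\ell|U_{S^c},Q),
\end{equation*}
where the last step is the chain rule. If $S'$ is empty, the left side is zero.
Hence $(\mathbf R-\gamma)^+\in\Han$. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first inclusion in (a) is Han's direct part. For the second, apply Theorem
\ref{thm:main} to a sequence of codes with $P_c\to1$, let $\delta_2\to0$, and use
the fact that $\Han$ is closed.

For (b), let $\delta_0$ be the minimum in the exponent. If $P_c>e^{-n\delta_0}$,
then $P_c\geq e^{-n\delta}$ for some $\delta\in(0,\delta_0)$. The region $\Han$ is
closed under decreasing the rates, so Theorem \ref{thm:main} gives
$(\mathbf R-\gamma)^+\in\Han$ with $\gamma=6d\,\Gamma\delta^{1/d}<\Delta$. This
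contradicts the definition of $\Delta$.
\end{proof}

\subsection{Proposition \ref{prop:reliability} (Reliability for general message sets)}
\label{subsec:proofReliability}

Fix $\epsilon>0$, and take a code without cooperation whose average error
probability is at most $\epsilon/e$. Messages of rate zero are constants and are
left untouched, so assume all rates are positive. Let
$K=\lfloor\sum_s\log M_s\rfloor+1=O(n)$ and $N_s=\lfloor M_s/K\rfloor$.

For each $s$, label $KN_s$ of the messages by the elements of
$[K]\times\mathbb Z_{N_s}$. For $i\in[K]$ and $z\in\prod_s\mathbb Z_{N_s}$, let
$\lambda_i(z)$ be the error probability of the tuple with labels
$(i,z_1),\dots,(i,z_d)$. If the $d$ labelings are independent and uniformly random,
then the expectation of each $\lambda_i(z)$ is the average error probability. We
can therefore fix labelings for which $\lambda_i(z)$ has average at most
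$\epsilon/e$ over $(i,z)$. Let $\theta_i$ be the fraction of $z$ with
$\lambda_i(z)>\epsilon$. By Markov's inequality, the $\theta_i$ have average at
most $1/e$, so $\prod_i\theta_i\leq e^{-K}$.

Draw independent uniform shifts $u_1,\dots,u_K\in\prod_s\mathbb Z_{N_s}$. For a
fixed $z$, the probability that $\lambda_i(z+u_i)>\epsilon$ for every $i$ is
$\prod_i\theta_i$. There are fewer than $e^K$ tuples $z$. Hence there are shifts
for which every $z$ has an index $i$ with $\lambda_i(z+u_i)\leq\epsilon$.

The new code has messages $z_s\in\mathbb Z_{N_s}$. The CF announces such an index
$i$, and every node that knows $z_s$ uses the old message with label
$(i,z_s+u_{i,s})$. A correctly decoded label determines $z_s$. The maximal error
probability is at most $\epsilon$, the CF sends $\log K=O(\log n)$ nats, and each
rate falls by $O(\frac{\log n}{n})$. The displayed equalities now follow from
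Corollary \ref{cor:main}(a) and $\Cmax(\delta)\subseteq\Cavg(\delta)$.
\hfill$\square$

\subsection{Theorem \ref{thm:sharp} (Optimality of the exponent)}
\label{subsec:proofSharp}

Let $K\geq160d$ be a power of two, and let $k=\lfloor K/(32d)\rfloor\geq5$. Each
encoder has input alphabet $\F_K^\nu$, of size $N=K^\nu$. We take $\nu$ large after
$K$ is fixed. A \emph{box} is a product of $d$ subsets of $\F_K^\nu$, each of size
at most $k$.

\emph{The channel.} Put $\theta=2^{-8}N^{-4d/k^{d-1}}$. For large $\nu$ there is a
set $G\subseteq(\F_K^\nu)^d$ such that
\begin{equation} \label{eq:G}
  |G|\geq\theta N^d/2,\qquad\text{and every box contains at most $k^d/4$ points of $G$.}
\end{equation}
To see this, include each point independently with probability $\theta$. It
suffices to consider boxes whose sides have size exactly $k$. The probability that
one of them contains more than $k^d/4$ points is at most
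\begin{equation*}
  N^{dk}\,2^{k^d}\theta^{k^d/4}=2^{-k^d}.
\end{equation*}
Since $k^{d-1}\geq5$, we have $\theta N^d\to\infty$ as $\nu\to\infty$. The bound on
$|G|$ thus holds with probability tending to one.

With probability $1-1/K$, the channel outputs an erasure. Otherwise it draws
$(s,h)$ uniformly from $[d]\times\F_K^\nu$ and outputs $(s,h,F_{s,h})$, where
\begin{equation*}
  F_{s,h}=\begin{cases}h\cdot x_s&\text{if }x\in G,\\0&\text{otherwise.}\end{cases}
\end{equation*}
There are $dNK$ unerased outputs, and each has probability at most $1/(dNK)$ under
every input. The channel is therefore $2$-bounded.

\emph{Without cooperation.} The sum-capacity is the maximum of $I(X;Y)$ over
product distributions, and
\begin{equation} \label{eq:sharpI}
  I(X;Y)=\frac1{KdN}\sum_{s,h}H(F_{s,h}).
\end{equation}
Fix a product distribution and put $c=1/(8d)$. We claim that there is an $s$ such
that, for every $h$, some set of at most $k+1$ values of $F_{s,h}$ has probability
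at least $c$.

Suppose first that for some $s$, a set $H$ of $k$ inputs has
$\Pr\{X_s\in H\}\geq c$. Then the set $\{0\}\cup\{h\cdot x:x\in H\}$ works.

Suppose instead that for every $s$, the $k$ likeliest values of $X_s$ have total
probability less than $c$. Every other value then has probability less than $c/k$.
Draw $k$ independent samples of each $X_s$. A given sample equals another sample of
the same user with probability at most $c+(k-1)c/k\leq2c$. Consider the $k^d$ tuples
formed from the samples. Those that use only unrepeated samples are distinct points
of a box, so by \eqref{eq:G} at most $k^d/4$ of them lie in $G$. Taking
expectations gives
\begin{equation*}
  \Pr\{X\in G\}\leq\tfrac14+2dc=\tfrac12.
\end{equation*}
In this case the set $\{0\}$ works for every $s$, and the claim follows.

Since $(k+1)/K\leq1/(16d)$, the variable $F_{s,h}$ in the claim is at total
variation distance at least $1/(16d)$ from the uniform distribution on $\F_K$.
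Pinsker's inequality gives $H(F_{s,h})\leq\log K-1/(128d^2)$ for that $s$ and all
$h$. By \eqref{eq:sharpI},
\begin{equation} \label{eq:sharpUpper}
  \Csum(0)\leq\frac{\log K}{K}-\frac1{128d^3K}.
\end{equation}

\emph{With cooperation.} Let $\Omega=\lceil(2d/\theta)\log N\rceil+1$. By
\eqref{eq:G}, a fixed point $u$ satisfies $u+z\in G$ with probability at least
$\theta/2$ when $z$ is uniform, and $N^d(1-\theta/2)^\Omega<1$. Hence there are
$z_1,\dots,z_\Omega\in(\F_K^\nu)^d$ such that every $u$ has an index $\omega(u)$
with $u+z_{\omega(u)}\in G$.

Group the channel uses into blocks of length $b=d\nu K$. In a block, encoder $s$
holds a symbol $u_s\in\F_K^\nu$. The CF announces $\omega=\omega(u)$, and encoder
$s$ sends $u_s+z_{\omega,s}$ in all $b$ uses. The blocks form a finite memoryless
MAC with inputs $u_1,\dots,u_d$, for which we use an ordinary code. A simple CF
suffices, since it can compute all the indices from the messages in advance. With
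independent uniform inputs, the sum rate per block is
\begin{equation*}
  I(u;Y^b)\geq I(u;Y^b,\omega)-\log\Omega.
\end{equation*}
Given $\omega$, each unerased output reveals $h\cdot u_s$. The number of vectors
$h$ drawn for user $s$ is binomial with mean $\nu$, and they are independent and
uniform. Their expected rank is thus $\nu(1-o(1))$ as $\nu\to\infty$. It follows
that
\begin{equation*}
  \frac1bI(u;Y^b,\omega)\geq\frac{\log K}{K}-o(1),\qquad
  \frac{\log\Omega}{b}\to\frac{4\log K}{Kk^{d-1}}.
\end{equation*}
Put $\delta_K=5\log K/(Kk^{d-1})$. For large $\nu$, the cooperation rate is at most
$\delta_K$, and $\Csum(\delta_K)\geq(\log K)/K-\delta_K$.

Since $K\delta_K\to0$, this and \eqref{eq:sharpUpper} give
\begin{equation*}
  \Csum(\delta_K)-\Csum(0)\geq\frac1{256d^3K}
\end{equation*}
for all large $K$. Now $\delta_K=O(K^{-d}\log K)$, with a constant that depends
only on $d$. For small $\delta$ we can therefore choose a large power of two
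$K=O((\log(1/\delta)/\delta)^{1/d})$ with $\delta_K\leq\delta$. This completes the
proof. \hfill$\square$

\subsection{Theorem \ref{thm:discontinuity} (Discontinuity under average error)}
\label{subsec:proofDiscontinuity}

Fix a large integer $j_0$. Both input alphabets are the disjoint union of the
spaces $\F_2^j$, $j\geq j_0$. If the inputs $a$ and $b$ lie in the same space
$\F_2^j$ and $a\cdot b=0$, the channel outputs $(a,b)$ with probability $1/j$. In
all other cases it outputs the erasure symbol $*$.

We use the bound $I(X;Y)\leq\E\,D(p(\cdot|X)\|q)$, which holds for every
nonnegative $q$ of total mass at most one. Take $q(*)=1/2$ and
$q(a,b)=4^{-j}/(2j(j+1))$ for $a,b\in\F_2^j$. Every input then has divergence at
most $\log2+\frac1j\log(2(j+1)4^j)$ for some $j\geq j_0$. This is bounded, so the
capacity under full cooperation is finite.

\emph{With cooperation.} Given $\delta>0$, choose an integer
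$N\geq(\log2)/\delta$. In a block of $N$ uses, the encoders hold
$u_1,u_2\in\F_2^{j-1}$, and the CF announces the bit $u_1\cdot u_2$. The encoders
send the orthogonal vectors
\begin{equation*}
  a=(u_1,1),\qquad b=(u_2,\,u_1\cdot u_2)
\end{equation*}
in every use of the block. The blocks form a finite MAC that delivers $(u_1,u_2)$
with probability $1-(1-1/j)^N$ and otherwise erases it. Its sum-capacity per
channel use is
\begin{equation*}
  \frac{2(j-1)\log2}{N}\Big(1-\big(1-\tfrac1j\big)^N\Big),
\end{equation*}
which tends to $2\log2$ as $j\to\infty$.

\emph{Without cooperation.} By Fano's inequality, $\Csum(0)$ is at most the
supremum of $I(X_1,X_2;Y)$ over finitely supported product distributions $p_1p_2$.
Take $q(*)=1-1/j_0$ and $q(a,b)=p_1(a)p_2(b)/j$ for $a,b\in\F_2^j$. This gives
\begin{equation*}
  I(X_1,X_2;Y)\leq\log\frac{j_0}{j_0-1}+\Sigma\log2,\qquad
  \Sigma=\sum_{j\geq j_0}\frac1j\sum_{\substack{a,b\in\F_2^j\\a\cdot b=0}}
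  p_1(a)p_2(b)\log_2\frac1{p_1(a)p_2(b)}.
\end{equation*}
For $j\geq j_0$ and integers $r_1,r_2\geq0$, let $H_i$ be the set of $a\in\F_2^j$
with $2^{-r_i-1}<p_i(a)\leq2^{-r_i}$. Put $u=r_1+r_2$ and $w=p_1(H_1)p_2(H_2)$, and
let $w_0$ be the probability of the orthogonal pairs in $H_1\times H_2$. The class
$(j,r_1,r_2)$ contributes at most $(u+2)w_0/j$ to $\Sigma$. We have
\begin{equation*}
  w_0\leq w,\qquad w_0\leq\frac w2+2^{(j-u)/2},\qquad w_0\leq2^{2j-u}.
\end{equation*}
The second bound is Lindsey's lemma (see \cite{CG}): the matrix
$((-1)^{a\cdot b})$ has operator norm $2^{j/2}$, and the restriction of $p_i$ to
$H_i$ has Euclidean norm at most $2^{-r_i/2}$. The third bound counts pairs.

Use these three bounds when $u\leq5j/4$, when $5j/4<u\leq5j/2$, and when $u>5j/2$,
respectively. In all cases,
\begin{equation*}
  u\,w_0\leq\tfrac54\,jw+u\,2^{-u/10}\,\mathbf 1\{u>j\}.
\end{equation*}
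The values of $w$ over all classes sum to at most one, and there are $u+1$ pairs
$(r_1,r_2)$ with sum $u$. Therefore
\begin{equation*}
  \Sigma\leq\frac54+\frac2{j_0}+\sum_{j\geq j_0}\sum_{u>j}(u+1)u\,2^{-u/10}.
\end{equation*}
The right side does not depend on $p_1$ or $p_2$, and it tends to $5/4$ as
$j_0\to\infty$. For large $j_0$, we conclude that $\Csum(0)\leq\frac32\log2$.
\hfill$\square$

\subsection{Propositions \ref{prop:spectrum} and \ref{prop:quantum}
(Information spectra and quantum outputs)} \label{subsec:proofExtensions}

\begin{proof}[Proof of Proposition \ref{prop:spectrum}]
Let $\mu$ be the law of $W$. Put $R=C_S+\gamma$ and
\begin{equation*}
  E_w=\big\{y^n:p(y^n|w)>e^{nR}p(y^n|w_{S^c})\big\},\qquad
  \beta(w)=p(E_w|w).
\end{equation*}
Since $p(y^n|w_{S^c})=\sum_{w_S}\mu_S(w_S)p(y^n|w)$, Markov's inequality gives
\eqref{eq:packing}. The probability to be bounded is $\E_\mu\beta$. If it exceeded
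the stated bound, Lemma \ref{lem:core} would apply with some $\delta\in(0,1]$
satisfying $6d\,\Gamma\delta^{1/d}<\gamma$. This would give $R<C_S+\gamma$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quantum}]
We follow Subsection \ref{subsec:proofMain}. Densities become density operators,
the envelope becomes the identity operator $\mathbb I$, which has trace $\Gamma$,
and pointwise inequalities become operator inequalities. The events $E_w$ become
the elements $\Lambda_w$ of the decoding measurement. Condition \eqref{eq:packing}
becomes $\sum_{w_S}\mu_S(w_S)\Lambda_w\leq e^{-nR}\,\mathbb I^{\otimes n}$. We use
the Petz divergence
\begin{equation*}
  D_{1+\rho}(\sigma\|q)=\frac1\rho\log\tr\sigma^{1+\rho}q^{-\rho},
\end{equation*}
with inverses taken on the support of $q$. Three steps need justification.

First, for $0<\rho\leq1$ this divergence is additive and does not increase under
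measurements \cite{Petz}. Applying the measurement
$\{\Lambda,\mathbb I^{\otimes n}-\Lambda\}$ gives \eqref{eq:Holder}.

Second, the function $x\mapsto x^{-\rho}$ is operator decreasing. If
$q\leq\kappa\hat q$, then
$(\hat q+\epsilon\mathbb I)^{-\rho}\leq(q/\kappa+\epsilon\mathbb I)^{-\rho}$ for
all $\epsilon>0$. Take the trace against $\sigma^{1+\rho}$, where $\sigma$ is
supported within the support of $q$, and let $\epsilon\to0$. This gives
$D_{1+\rho}(\sigma\|\hat q)\leq D_{1+\rho}(\sigma\|q)+\log\kappa$, as needed in
Step 2.

Third, Lemma \ref{lem:Renyi} holds for density operators
$\sigma_1,\dots,\sigma_N$ with average $q$. Following Nussbaum and Szko{\l}a
\cite{NS}, take spectral decompositions
$\sigma_b=\sum_i\lambda_{b,i}|e_{b,i}\rangle\langle e_{b,i}|$ and
$q=\sum_j\nu_j|f_j\rangle\langle f_j|$. Draw $(b,i,j)$ with probability
$\frac1N\lambda_{b,i}|\langle e_{b,i}|f_j\rangle|^2$, and set
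$\xi=\log(\lambda_{b,i}/\nu_j)$. Then
\begin{equation*}
  \E\xi=\frac1N\sum_bD(\sigma_b\|q),\qquad
  \E e^{\rho\xi}=\frac1N\sum_b\tr\sigma_b^{1+\rho}q^{-\rho}.
\end{equation*}
Since $\sigma_b^2\leq\sigma_b$, we have $\E e^\xi\leq\tr qq^{-1}\leq\Gamma$. Also
$\E e^{-\xi}\leq\sum_j\nu_j=1$. Thus \eqref{eq:moments} holds, and the rest of the
proof of that lemma applies.

The remaining steps concern only the classical variables $Z$, $Q$, and $U$, and the
chain rule for the quantum mutual information. They are unchanged.
\end{proof}

\section{Conclusion}

Han's region is stable for every assignment of messages to encoders. When the
output densities have an integrable envelope, neither negligible cooperation nor a
subexponentially small probability of success leads outside it (Theorem
\ref{thm:main}). Negligible cooperation improves only the error criterion
(Proposition \ref{prop:reliability}). The worst-case gain from cooperation at rate
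$\delta$ is $\delta^{1/d}$, up to a logarithmic factor (Theorem \ref{thm:sharp}).
Without an envelope, the average-error sum-capacity can be discontinuous even for
two users (Theorem \ref{thm:discontinuity}).

Our results leave two questions unanswered. The channels in Theorem
\ref{thm:sharp} depend on $\delta$, so we do not know whether a fixed finite
channel with the encoders \eqref{eq:triangle} can gain more than $O(\sqrt\delta)$.
Also, our proof requires each decoder to recover every message that it does not
already know. It therefore does not settle the question for the general
interference channel.

\end{document}
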